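\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb,latexsym}

\newtheorem*{Thm}{Theorem}
\newtheorem{Lem}{Lemma}

\newcommand{\e}{\varepsilon}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[On $Q$-subgroups of free Burnside groups]
{On $Q$-subgroups of free Burnside groups of large odd exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20E07, 20F50, 20F65}

\begin{abstract}
We give a new proof of Ivanov's theorem that, for large odd $n$, each noncyclic subgroup of the free Burnside group $B(m,n)$ contains a copy of $B(\infty,n)$ all of whose normal subgroups are cut out by normal subgroups of $B(m,n)$. The proof works for $n>10^{73}$. It uses no diagrams and no earlier result on Burnside groups, only basic properties of hyperbolic graphs.
\end{abstract}
\maketitle

We say that $L$ is a {\em $Q$-subgroup} of a group $G$ when each normal subgroup of $L$ is the intersection of $L$ with a normal subgroup of $G$. Every quotient of $L$ then embeds in a quotient of $G$. So a group with a $Q$-subgroup isomorphic to the free Burnside group $B(\infty,n)$ of countable rank is {\em SQ-universal in the class of groups of exponent $n$}: its quotients contain all countable groups satisfying $x^n=1$.

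For large odd $n$, Ol'shanskii and Sapir \cite{OS02} found such a $Q$-subgroup in some $B(m,n)$ of finite rank, and Sonkin \cite{S03} found one in $B(2,n)$. Coulon and Gruber \cite{CG19} later gave a geometric proof that $B(2,n)$ is SQ-universal in this class. Atabekian \cite{A87} showed that a copy of $B(2,n)$ lies in each noncyclic subgroup of $B(m,n)$. Ivanov \cite{I03} unified these results in the theorem below, with the estimate $n>10^{78}$. His note is brief, but its proof requires going through Sects. 18 and 25--27 of Ol'shanskii's book \cite{O89} with a modified length function and a modified condition $R$, for two different presentations. It also rests on the theory of $B$-maps and on Lemma 39.1 of that book.

The purpose of this note is to replace all of this by one construction: cone off some axes in a hyperbolic graph and factor out rotations about the cone points. The text is longer than \cite{I03} because nothing about periodic groups or small cancellation is quoted, not even the Novikov--Adian theorem. Infinite rank is deduced formally from rank three, so no second presentation is needed.

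Several ideas are borrowed. Adjoining a free factor and equating its elements to words shaped like Ol'shanskii's Tarski monster relators is the idea of \cite{I03}. The scheme of iterating one geometric step with fixed constants is due to Delzant and Gromov \cite{DG08}, and to Coulon \cite{C16} for nonproper actions. In place of their large cones we use coned-off graphs with angles, as in \cite{F98}, \cite{D06}, which keeps the exponent small. Lemma 2(a) is a case of results in \cite{B14}, \cite{KR14}, proved in the usual way. Lifting triangles by bending comes from \cite{DHS21}; see also \cite{CM22}, \cite{ABMNR}. Lemma 3 is a variant of the shortening lemmas of those papers and of \cite{DGO17}, which rest on windmill constructions. Here it is proved by a short induction in the spirit of Newman's diamond lemma.

\begin{Thm}
Suppose that $n>10^{73}$ is odd and $H$ is a noncyclic subgroup of $B(m,n)$, $2\le m\le\infty$. Then some subgroup of $H$ is isomorphic to $B(\infty,n)$ and is a $Q$-subgroup of $B(m,n)$. Consequently, $H$ is SQ-universal in the class of groups of exponent $n$.
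\end{Thm}

{\em Proof of Theorem.}
Fix the constants
\begin{gather*}
\delta=100,\quad \sigma=10^5,\quad s=10^8,\quad D=10^{10},\quad R=10^{11},\\
\theta=10^{14},\quad M=10^{25},\quad \Theta=10^{29},\quad \e=2^{-90}.
\end{gather*}
Note that $1/\e>M$ and $n\e>8\cdot10^{45}$.

Graphs are connected and are identified with their vertex sets. A graph is {\em hyperbolic} if each side of each geodesic triangle lies within $\delta$ of the other two. For an automorphism $g$ put $\|g\|=\lim d(x,g^kx)/k$. If $\|g\|>0$, then $g$ is {\em loxodromic} and has two fixed points $\xi,\xi'$ at infinity. Its {\em axis} $Y$ is the set of vertices $y$ for which there are sequences $x_i\to\xi$, $x_i'\to\xi'$ and geodesics $[x_i,x_i']$ all passing within $2\delta$ of $y$. We call $\xi,\xi'$ the {\em ends} of $Y$. The following facts about hyperbolic graphs are all that we quote.
\begin{enumerate}
\item[(H1)] $d(x,g^2x)\le d(x,gx)+\|g\|+\sigma$ for all $x$, and $g$ moves some vertex by at most $\|g\|+\sigma$.
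\item[(H2)] If $S=S^{-1}\ni1$ is a finite set of automorphisms and $S^2$ has no loxodromic element, then some vertex is moved at most $\sigma$ by all of $S$.
\item[(H3)] A geodesic joining two vertices of an axis $Y$ stays within $\sigma$ of $Y$. A geodesic line joining the ends of $Y$ is at Hausdorff distance at most $\sigma$ from $Y$. If $p,p'$ are vertices of $Y$ nearest to $x,x'$ and $d(p,p')>\sigma$, then $[x,x']$ passes within $\sigma$ of both $p$ and $p'$.
\item[(H4)] An automorphism $f$ fixing both ends of $Y$ moves each vertex of $Y$ by at most $\|f\|+\sigma$. On the group of such $f$, the signed length $\lambda(f)=\pm\|f\|$ satisfies $\lambda(f^k)=k\lambda(f)$ and $|\lambda(ff')-\lambda(f)-\lambda(f')|\le\sigma$.
\end{enumerate}
See \cite[Ch. 9, 10]{CDP90} and \cite{OR18} for (H1), \cite{K98} for (H2), and \cite[Sects. 2, 3]{C16} for the geometry of axes. Inside any fixed ball and for large $i$, the axis contains $[g^{-i}x,g^ix]$ and lies within $4\delta$ of it. This reduces (H3) and (H4) to the usual estimates for one geodesic segment; $\lambda$ is the Busemann quasimorphism. The value $\sigma=1000\delta$ exceeds all the errors involved. Iterating (H1) gives
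\begin{equation}\label{pow}
d(x,g^{2^j}x)\le d(x,gx)+2^j\|g\|+j\sigma .
\end{equation}

Call an action of a group $G$ on a hyperbolic graph $(X,d)$ {\em admissible} if it has two properties.
\begin{enumerate}
\item[(A1)] For each $g\in G$, either $g^n=1$ or $\|g\|\ge\e$.
\item[(A2)] If $d(x,y)\ge D$, then the elements moving both $x$ and $y$ by at most $10\sigma$ commute with each other, and the nontrivial ones have infinite order.
\end{enumerate}
Fix such an action. An element $g$ with $0<\|g\|\le4\sigma$ is called {\em short}, and so is its axis. We write $E_Y$ for the stabilizer of an axis $Y$. Two axes {\em overlap} if one of them has two vertices at distance at least $D$, each within $2\sigma$ of the other axis.

\begin{Lem}
Let $g$ be short, with axis $Y$. Then $E_Y$ is infinite cyclic, $Y$ overlaps no other short axis, and every vertex moved at most $4\sigma$ by $g$ lies within $D$ of $Y$.
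\end{Lem}

\begin{proof}
Let $E\le E_Y$ be the subgroup fixing both ends. By (H4) and (A2), its elements with $\|f\|\le5\sigma$ commute. They generate $E$, since every coset $f\la g\ra$ contains one. So $E$ is abelian, and therefore $\lambda$ is a homomorphism. It is injective with discrete image by (A1) and (A2), so $E\cong\mathbb Z$. Suppose that $f\in E_Y$ swaps the ends. If $f^2\ne1$, then $f$ is loxodromic with the same fixed points as $f^2\in E$, which is absurd. So $f^2=1$, and (A1) gives $f=1$ because $n$ is odd. Hence $E_Y=E$.

If $Y$ overlaps the axis of a short element $g'$, then $g$ and $g'$ both move two vertices at distance at least $D$ by at most $9\sigma$. So they commute, $g'\in E_Y$, and the axes coincide.

Let $d(x,gx)\le4\sigma$, and take the least $j\ge0$ with $2^j\|g\|>\sigma$. Then $j\le107$, so $d(x,g^{2^j}x)\le115\sigma$ by \eqref{pow}. By (H3), a geodesic $[x,g^{2^j}x]$ passes within $\sigma$ of $Y$.
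\end{proof}

A {\em filling} consists of a $G$-invariant set $\Y$ of axes and a subgroup $N_Y$ for each $Y\in\Y$, subject to the following conditions.
\begin{itemize}
\item $\Y$ contains all short axes, distinct members of $\Y$ do not overlap, and their stabilizers are cyclic.
\item $N_Y$ is $E_Y^n$ or $E_Y$, $N_{gY}=gN_Yg^{-1}$, and $\|\rho\|\ge\Theta$ for $1\ne\rho\in N_Y$.
\end{itemize}
By Lemma 1, the short axes with $N_Y=E_Y^n$ form a filling, which we call {\em standard}.

Given a filling, build a graph $(\dot X,\dot d)$ as follows. Join any two vertices of $X$ at distance at most $R$. For each $Y\in\Y$ add a vertex $c$, called an {\em apex}, and join it to all vertices of $Y$. Put $N_c=N_Y$, and $N_x=1$ for $x\in X$. Let $N$ be the normal subgroup generated by all $N_Y$. Then $\bar G=G/N$ acts on the graph $\bar X=\dot X/N$, whose metric we denote by $\bar d$. We shall prove that this action is again admissible.

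The {\em angle} of a path $y,c,y'$ in $\dot X$ at an apex $c$ is $d(y,y')$.

\begin{Lem}
{\rm (a)} Geodesics $\alpha$ of $X$ and $\gamma$ of $\dot X$ with the same endpoints are at Hausdorff distance at most $18$ in $\dot X$. The graph $\dot X$ is hyperbolic.

{\rm (b)} The graph $\dot X$ has the following property.
\begin{enumerate}
\item[$(*)$] If an apex $c$ is a corner of a geodesic triangle and the opposite side misses $c$, then the angle at $c$ is at most $\theta$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) Take a path in $\dot X$ of length at most $2^k$ with endpoints in $X$. The $X$-geodesics joining its consecutive non-apex vertices stay within $\dot d$-distance $2$ of it. By bisection, any $X$-geodesic joining its endpoints stays within $k+2$ of it.

Let $z\in\alpha$ maximize $\mu=\dot d(z,\gamma)$, and assume $\mu>0$. Walk from $z$ along $\alpha$ in each direction until the $\dot d$-distance from $z$ is $2\mu$ or $\alpha$ ends. The two vertices reached are joined, by way of $\gamma$, by a path of length at most $8\mu$ which keeps distance at least $\mu$ from $z$. Hence $\mu\le\lceil\log_28\mu\rceil+2$, so $\mu\le9$. Vertices of $\gamma$ nearest to consecutive vertices of $\alpha$ are thus at most $19$ apart, and so $\gamma$ lies within $18$ of $\alpha$.

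Given a geodesic triangle in $\dot X$, delete those corners which are apices and replace the sides by $X$-geodesics. Close the gap at a deleted corner by an $X$-geodesic, which stays within $2$ of that corner. We get a polygon in $X$ with at most six sides, each within $3\delta\le R$ of the others. So the triangle is $37$-slim.

(b) Let the triangle be $cab$, let $c$ be the apex over $Y$, and let $y,y'$ follow $c$ on $[c,a]$, $[c,b]$. Some path of length at most $2\delta$ that misses $c$ joins $y$ to $[a,b]\cup[c,b]$: go along $[c,a]$ until reaching $a$ or distance $\delta+1$ from $c$, then use slimness. The same holds for $y'$, with $a$ and $b$ interchanged. If one of these two paths ends on the other side through $c$, return along that side. Otherwise join their endpoints along $[a,b]$. Either way, $y$ and $y'$ are joined by a path of length at most $8\delta+2$ that misses $c$.

Project its non-apex vertices to nearest vertices of $Y$. Two consecutive ones are at most $R$ apart or lie on an axis that does not overlap $Y$. By (H3), their projections are at most $R+2\sigma$ apart. So $d(y,y')\le(8\delta+2)(R+2\sigma)<\theta$.
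\end{proof}

For an apex $c$ and vertices $a,b\ne c$, let $\angle_c(a,b)$ be the largest angle between a geodesic $[c,a]$ and a geodesic $[c,b]$. This function satisfies the triangle inequality. Property $(*)$ has three immediate consequences, which we use freely.
\begin{itemize}
\item If a chain of $k$ geodesics joins $a$ to $b$ and misses $c$, then $\angle_c(a,b)\le k\theta$.
\item If a geodesic from $a$ to $b$ has angle $\omega$ at $c$, then $\omega\le\angle_c(a,b)\le\omega+2\theta$.
\item Two geodesics meeting at an apex at an angle greater than $\theta$ form a geodesic. So all angles of a minimal nongeodesic path are at most $\theta$.
\end{itemize}

\begin{Lem}
Let $x\in X$ and $x\ne y\in Nx$. Then there are apices $c_1,\dots,c_k$ and elements $\rho_i\in N_{c_i}$ such that $\dot d(x,\rho_1\cdots\rho_ky)<\dot d(x,y)$, and some geodesic from $x$ to $y$ meets $c_1,\dots,c_k$ in this order, with angles at least $\Theta-\theta$.
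\end{Lem}

\begin{proof}
Consider paths $p=(p_0,\dots,p_l)$ with $p_0=x$. A {\em bending} of $p$ is a path with vertices $\rho_1\cdots\rho_ip_i$, where $\rho_i\in N_{p_i}$. Its angle at an apex in position $i$ is $d(p_{i-1},\rho_ip_{i+1})$. Changing one $\rho_i$ rotates the part of the path after position $i$ about the vertex in that position; we call this a {\em single bend}. Being a bending is an equivalence relation.

Define a set $Z$ of vertices by recursion on the distance from $x$. It contains $x$, and it contains $y\ne x$ if some geodesic from $x$ to $y$ has a nongeodesic bending that ends in $Z$. We claim that {\em if a path ends in $Z$, then so do all its bendings.} We use induction on the length $l$, the case $l=0$ being trivial.

{\em Step 1. If $p$ and its bending $q$ are both nongeodesic and $p$ ends in $Z$, then $q$ ends in $Z$.}
Let $I$ and $J$ be intervals of positions carrying minimal nongeodesic subpaths of $p$ and $q$. At an apex position $i$ interior to both intervals, both angles are at most $\theta$. Hence $d(p_{i+1},\rho_ip_{i+1})\le2\theta$, and $\rho_i=1$. Pass from $p$ to $q$ by single bends, first at the positions not interior to $I$ and then at the others. During the first stage the subpath on $I$ is only translated, and during the second stage so is the subpath on $J$. Replacing that subpath by a shorter one exhibits each single bend as a bend of a shorter path. By induction, the endpoint stays in $Z$.

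{\em Step 2. A geodesic $p$ ending at $y\in Z$ has a nongeodesic bending that ends in $Z$.}
By definition, some geodesic $p'$ from $x$ to $y$ has such a bending $q'$. Choose a minimal nongeodesic subpath of $q'$, and reset $\rho_i$ to $1$ at all positions not interior to it. The new $q'$ is still nongeodesic, so it ends in $Z$ by Step 1. Wherever $\rho_i\ne1$, the angle of $q'$ is now at most $\theta$, so the angle of $p'$ is at least $\Theta-\theta$. Hence $p$ passes through these apices too, in the same positions. The same $\rho_i$ bend $p$ into a path with the length and the endpoint of $q'$.

Thus any path of length $l$ ending in $Z$ has a nongeodesic bending that ends in $Z$. All its nongeodesic bendings then end in $Z$ by Step 1, and the geodesic ones do by definition. This proves the claim.

Every vertex can be reached from $x$ by a path through any given apex, so $Z$ is $N$-invariant. Hence $Nx\subset Z$, and the paths $p'$, $q'$ of Step 2 prove the lemma.
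\end{proof}

\begin{Lem}
{\rm (a)} If $1\ne g\in N$ and $x\in X$, then $d(x,gx)>3M$.

{\rm (b)} The neighbours in $\bar X$ of the apex over $Y$ are in natural bijection with $Y/N_Y$.

{\rm (c)} Measure angles in $\bar X$ by the quotient metrics of the sets $Y/N_Y$. Then $\bar X$ is hyperbolic and satisfies $(*)$.
\end{Lem}

\begin{proof}
(a) If $gx\ne x$, Lemma 3 gives an apex $c$ with $\angle_c(x,gx)\ge\Theta-\theta$. A path of $\lceil d(x,gx)/R\rceil$ edges joins $x$ to $gx$ and misses $c$. So $d(x,gx)>R(\Theta/\theta-2)>3M$. In particular, an element of $N$ fixing $x$ fixes its neighbours in $X$, and hence all of $X$. Since $X$ is unbounded when $N\ne1$, this element is trivial by (A1) and (A2).

(b) Let $c$ be this apex, and suppose that $y,gy\in Y$, where $1\ne g\in N$. By (a), the path $y,c,gy$ is geodesic, so $c$ is the only apex that Lemma 3 can provide. Thus $\dot d(y,\rho gy)\le1$ for some $\rho\in N_Y$, and $\rho g=1$ by (a).

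(c) Paths lift from $\bar X$ to $\dot X$, and geodesics lift to geodesics. By Lemma 2, it suffices to lift each geodesic triangle to a closed path. Cut the triangle at a non-apex vertex, obtaining a chain of at most four geodesics. Choose a lift whose endpoints $x$ and $y\in Nx$ are as close as possible. If $y\ne x$, apply Lemma 3. The lift visits $c_k$, because $\angle_{c_k}(x,y)>4\theta$. Before that it visits $c_{k-1}$, because $\angle_{c_{k-1}}(x,c_k)>4\theta$, and so on. Bending at these visits by the $\rho_i$ gives a lift with closer endpoints, a contradiction.
\end{proof}

Let $\tilde p\in X$ have image $p\in\bar X$. Call $g\in\bar G$ {\em small at $p$} if it has a preimage $\tilde g\in G$ with $d(\tilde p,\tilde g\tilde p)\le M$. By Lemma 4(a), this preimage is unique, and $\widetilde{gh}=\tilde g\tilde h$ whenever $g,h,gh$ are all small at $p$. To recognize small elements, observe that every path in $\bar X$ lifts with the same angles. If it has non-apex endpoints, length $l$ and angles at most $T$, where $T\ge R$, then the endpoints of this lift are at most $lT$ apart in $X$.

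\begin{Lem}
{\rm (a)} The stabilizer in $\bar G$ of an apex is cyclic of order dividing $n$, and its nontrivial elements fix no other vertex.

{\rm (b)} A subgroup $P\le\bar G$ with bounded orbits fixes an apex or is the image of a subgroup of $G$ with bounded orbits in $X$.
\end{Lem}

\begin{proof}
(a) The stabilizer of the apex $c$ over $Y$ is the image of $E_Y$. Let $g$ fix $c$ and $a\ne c$, and let $p$ follow $c$ on $[c,a]$. By $(*)$, the angle between $p$ and $g^kp$ is at most $\theta$ for all $k$. So the powers of $g$ are small at $p$, and for $\tilde p\in Y$ their lifts lie in $E_Y$. These lifts form a finite subgroup of $E_Y\cong\mathbb Z$, whence $g=1$.

(b) Let $O$ be an orbit, and let $C$ be the $P$-invariant set of vertices $a$ minimizing $\max_{z\in O}\bar d(a,z)$. Let $a,b\in C$. By minimality, no vertex $e$ satisfies $\bar d(e,z)<\max(\bar d(a,z),\bar d(b,z))$ for all $z$. By slimness, a vertex of $[a,b]$ farther than $2\delta$ from both endpoints would do so. So would an apex $e$ with $\angle_e(a,b)>2\theta$, since it lies on $[a,z]$ or $[b,z]$. Therefore $C$ has diameter at most $4\delta+1$, and geodesics from an apex to vertices of $C$ make angles at most $2\theta$.

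If $C$ is a single apex, we are done. Otherwise pick $a\in C$. If $a$ is not an apex, put $p=a$. If it is, let $p$ follow $a$ on a geodesic to another vertex of $C$. For $g\in P$, the path from $p$ to $gp$ by way of $[a,ga]$ has length at most $4\delta+3$ and angles at most $2\theta$. So all elements of $P$ are small at $p$, and their lifts form the required subgroup.
\end{proof}

\begin{Lem}
The action of $\bar G$ on $\bar X$ is admissible.
\end{Lem}

\begin{proof}
Let $\gamma=[x,y]$ be a geodesic of $\bar X$ of length at least $D=100s$. Let $S=S^{-1}$ be the set of elements moving both $x$ and $y$ by at most $s$. We shall construct a function $\tau\colon S\to\mathbb Z$ and an integer $\kappa\ge0$ such that, whenever $g,h,gh\in S$,
\begin{equation}\label{tau}
|\tau(gh)-\tau(g)-\tau(h)|\le\kappa,\qquad\text{and}\qquad 3\kappa<|\tau(g)|\le M\ \text{ if } g\ne1 .
\end{equation}

This implies the lemma. Indeed, let $g,h$ move $x,y$ by at most $10\sigma$. Since $gh=hg\cdot f$ with $f=g^{-1}h^{-1}gh\in S$, we get $|\tau(f)|\le3\kappa$, so $f=1$. Suppose that $g\ne1$ and $\|g\|<\e$. By \eqref{pow}, $g^{2^j}\in S$ for $j\le90$, and \eqref{tau} gives
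$$
|\tau(g^{2^{90}})|-\kappa\ge2^{90}(|\tau(g)|-\kappa)>M,
$$
which is impossible. So $g=1$ or $\|g\|\ge\e$, and (A2) holds. Now let $g$ be any element with $\|g\|<\e$. By (H1), it moves every vertex of some $\la g\ra$-orbit by at most $10\sigma$. By what was just shown, this orbit is bounded. So $g^n=1$ by Lemma 5 and (A1) for $G$.

To construct $\tau$, call an apex on $\gamma$ {\em sharp} if it is at least $4s$ from both endpoints and $\gamma$ has angle greater than $10\theta$ there.

{\em Case 1: there are two sharp apices $c,c'$.}
For $g\in S$ put $\tau(g,z)=\bar d(g^{-1}x,z)-\bar d(x,z)$. Consider the apices of $\gamma$ that are farther than $s$ from $x$ and have angle greater than $2\theta$. If $e,e'$ are two of them, in this order, then $\angle_e(g^{-1}x,e')>\theta$. So $e$ lies on $[g^{-1}x,e']$, and $\tau(g,e)=\tau(g,e')$. Let $\tau(g)$ be this common value; clearly $|\tau(g)|\le s$.

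For $h\in S$ we have $\angle_{hc}(x,y)\ge\angle_{hc}(hx,hy)-2\theta>8\theta$. So $hc$, and likewise $hc'$, is among the apices just considered. Hence
$$
\tau(gh)=\tau(g,hc)+\tau(h,c)=\tau(g)+\tau(h).
$$
If $\tau(h)=0$, then $h$ fixes $c$ and $c'$, so $h=1$ by Lemma 5(a). Thus \eqref{tau} holds with $\kappa=0$.

{\em Case 2: there is at most one sharp apex.}
We first lift $S$ to $G$. Choose non-apex vertices $p,q\in\gamma$, at least $4s$ from $x$ and $y$, such that $20s\le\bar d(p,q)\le21s$ and all angles of $\gamma$ within $2s$ of $[p,q]$ are at most $10\theta$. Let $g\in S$. By slimness $gp$ is within $2\delta$ of $\gamma$, and $|\bar d(x,gp)-\bar d(x,p)|\le s$. So $\bar d(p,gp)\le2s$. If $e$ is an apex on $[p,gp]$, then $e$ and $g^{-1}e$ are within $2s$ of $p$, and
$$
\angle_e(p,gp)\le\angle_e(p,x)+\angle_e(x,gx)+\angle_{g^{-1}e}(x,p)\le12\theta+\theta+12\theta .
$$
The same holds for $q$. Lift $[p,q]$ to $[\tilde p,\tilde q]$, and then lift $[p,gp]$ and $[q,gq]$ from $\tilde p$ and $\tilde q$, always preserving angles. The last two lifts end at $\tilde g\tilde p$ and $\tilde g'\tilde q$, for some preimages $\tilde g,\tilde g'$ of $g$. Both preimages move $\tilde p$ by at most $(50+2\cdot210)s\theta<M$, so they are equal. Thus $g$ is small at $p$, and $\tilde g$ moves both $\tilde p$ and $\tilde q$ by at most $2s$ in $\dot X$.

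Now drop the tildes and work in $X$. Let $\alpha$ be an $X$-geodesic from $p$ to $q$, and put $\tau(g,z)=d(g^{-1}p,z)-d(p,z)$. By Lemma 2(a), the $X$-geodesics $[p,g^{\pm1}p]$ and $[q,gq]$ stay within $\dot d$-distance $2s+18$ of $p$ and $q$, respectively. So if $z$ precedes $z'$ on $\alpha$ and $\dot d(p,z)\ge3s$, then $z$ is within $\delta$ of $[g^{-1}p,z']$, whence
\begin{equation}\label{const}
|\tau(g,z)-\tau(g,z')|\le2\delta .
\end{equation}
Choose $z_1,z_2\in\alpha$ with $\dot d(p,z_1)=6s$ and $\dot d(p,z_2)=7s$. Put $\tau(g)=\tau(g,z_1)$, so that $|\tau(g)|\le d(p,gp)\le M$. For $h\in S$, slimness of the quadrilateral $p,q,hq,hp$ puts $hz_i$ within $2\delta$ of a vertex $z\in\alpha$ with $\dot d(p,z)\ge3s$. Since $\tau(gh)=\tau(g,hz_1)+\tau(h)$, inequality \eqref{const} gives the first part of \eqref{tau} with $\kappa=6\delta$.

Suppose that $h\ne1$ and $|\tau(h)|\le18\delta$. Then $d(z_i,hz_i)\le|\tau(h,z_i)|+4\delta\le24\delta<\sigma$ for $i=1,2$. As $d(z_1,z_2)>R>D$, the element $h$ is short by (A1) and (A2). By Lemma 1, both $z_1$ and $z_2$ are within $D$ of its axis, which belongs to $\Y$. So $\dot d(z_1,z_2)\le4$, a contradiction.
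\end{proof}

Fillings can therefore be iterated. Put $B=B(m,n)$. Say that elements $W_1,\dots,W_j\in B$ are {\em unconstrained} if, for every countable group $K$ of exponent $n$ and all $k_1,\dots,k_j\in K$, there are a countable group $K'\ge K$ of exponent $n$ and a homomorphism $B\to K'$ sending each $W_i$ to $k_i$.

\begin{Lem}
Every noncyclic subgroup $H$ of $B$ contains three unconstrained elements.
\end{Lem}

\begin{proof}
Let $U$ be a group of exponent $n$ containing all countable groups of exponent $n$, for example their direct sum. Let $F$ be the free group on the basis of $B$. The group $G_0=F*U$ acts on the Bass--Serre tree $X_0$ with vertex set $G_0/U$ and trivial edge stabilizers. This action is admissible: an element that nearly fixes both endpoints of a long segment translates its middle part, and is trivial if the translation is zero.

Let $(G_i,X_i)$ be obtained from $(G_0,X_0)$ by any sequence of fillings. Denote by $o$ the vertex fixed by $U$, and also its images. By Lemma 4(a), $U$ embeds in every $G_i$ and so in the direct limit $G_\infty$. Each filling replaces $d(o,go)$ by at most $\lceil d(o,go)/R\rceil$, so every $g$ eventually moves $o$ by at most $1$. Then either $g^n=1$, or $g$ is short and $g^n=1$ at the next stage. Hence $G_\infty$ has exponent $n$, and the map $F\to G_\infty$ factors through $B$.

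We begin with standard fillings. These kill only $n$th powers, so the projection $G_0\to B$ that kills $U$ factors through $G_i$. By Lemma 5 and induction, subgroups of $G_i$ with bounded orbits have cyclic image in $B$. A locally cyclic group of finite exponent is cyclic, so there are $u,v\in F$ whose images generate a noncyclic subgroup of $H$. Fix $i$ such that $u$ and $v$ move $o\in X_i$ by at most $1$. The orbits of $\la u,v\ra$ in $X_i$ are unbounded.

We claim that {\em some $w\in\la u,v\ra$ is short in $X_i$, with axis $Y$ within $2D$ of $o$.} If $u$ has infinite order in $G_i$, take $w=u$ and apply Lemma 1. Otherwise, since $u\ne1$, (A2) shows that all vertices moved at most $\sigma$ by $u$ are within $D$ of $o$. Let $S=\{1,u^{\pm1},v^{\pm1}\}$. As the orbit of $o$ is unbounded, there is a largest $j\ge1$ such that some vertex $z$ is moved at most $\sigma$ by all of $S^j$. By (H2) for $S^{j+1}$, some $w\in S^{2j+2}\subset S^{4j}$ is loxodromic. It moves $z$ by at most $4\sigma$, and Lemma 1 proves the claim.

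Choose $y\in Y$ with $d(o,y)\le2D$. Perform one more standard filling, and let $c\in X_{i+1}$ be the apex over $Y$. Its stabilizer is cyclic, so $tc\ne c$ for some $t\in\{u,v\}$. Put $e_j=\lceil20\theta j/\|w\|\rceil$ for $1\le j\le4\Theta$, where $\|w\|$ is measured in $X_i$, and define
$$
V_a=w^{e_{a\Theta+1}}\,t\,w^{e_{a\Theta+2}}\,t\cdots t\,w^{e_{a\Theta+\Theta}}\in\la u,v\ra,\qquad a=0,1,2,3 .
$$
Let $b_0,\dots,b_3$ be arbitrary nontrivial elements of $U$. We show that some filling of $(G_{i+1},X_{i+1})$ kills the four elements $r_a=V_ab_a^{-1}$.

Let $f$ be $t^{\pm1}$ or $b_a^{\pm1}$. Then $fc\ne c$; for $b_a$ this follows from Lemma 5(a), since $b_a$ fixes $o$. In $X_i$ we have $d(y,fy)\le4D+1\le R$, so $y$ and $fy$ are equal or adjacent in $X_{i+1}$. Therefore $\angle_c(y,fc)\le2\theta$. Also $[c,fc]$ has length $2$ or $3$, and so has no interior apex.

For $a\Theta<j\le a\Theta+\Theta$, let $g_j$ be the part of $V_a$ preceding $w^{e_j}$, and put $c_j=g_jc$. Join $c=c_{a\Theta+1},\dots,c_{a\Theta+\Theta},r_ac$ successively by geodesics. The translates of this path under $\la r_a\ra$ form a bi-infinite path $\ell_a$. The element $g_j^{-1}$ takes $c_j$ and the two apices next to it on $\ell_a$ to $c$, $fc$ and $w^{e_j}f'c$, with $f,f'$ as above. So the angle of $\ell_a$ at $c_j$ is within $4\theta$ of the distance from $y$ to $w^{e_j}y$ in $Y/N_Y$. By (H4), this distance is within $\sigma$ of $e_j\|w\|$, because $e_j\|w\|\le80\theta\Theta+4\sigma<n\e/2$. Thus
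\begin{equation}\label{label}
\text{the angle of $\ell_a$ at $c_j$ is within $5\theta$ of $20\theta j$.}
\end{equation}
In particular, $\ell_a$ is a geodesic line and $\|r_a\|\ge\Theta$.

Next, {\em if two vertices of $\ell_a$ at distance at least $D/2$ lie within $s$ of $g\ell_{a'}$, then $a'=a$ and $g\in\la r_a\ra$.} To see this, take two consecutive apices of $\ell_a$ midway between these vertices. The two connecting geodesics of length at most $s$ miss them. So $g\ell_{a'}$ passes through both apices, with angles within $4\theta$ of those of $\ell_a$. By \eqref{label}, each of the two apices has the same index $j$ on both lines. Hence $a'=a$, and $gr_a^k$ fixes both apices for some $k$. By Lemma 5(a), $gr_a^k=1$.

By (H3), it follows that the axis of $r_a$ has stabilizer $\la r_a\ra$, and that distinct translates of the four axes do not overlap. Suppose that the axis of $r_a$ overlaps the axis of a short element $h$. Then $h$ moves two vertices of $\ell_a$ at distance at least $D/2$ by at most $11\sigma$. So $h\in\la r_a\ra$, which is impossible. We may therefore enlarge the standard filling by all translates $Y'$ of the four axes, with $N_{Y'}=E_{Y'}$.

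Perform this filling and continue with standard ones. We obtain a homomorphism $B\to G_\infty\ge U$ sending each $V_a$ to $b_a$. The words $V_a$ do not depend on the $b_a$. Let $W_a\in H$ be the image of $V_aV_0^{-1}$, $a=1,2,3$. Given $k_1,k_2,k_3\in K\le U$, choose $b_0\ne1$ so that all $b_a=k_ab_0$ are nontrivial. Then $W_a\mapsto k_a$, and we let $K'$ be generated by $K$ and the image of $B$.
\end{proof}

It remains to pass to infinite rank. By Lemma 7, there are unconstrained elements $x_0,y_0\in H$. By the same lemma for $B(2,n)$, there are three words $W_1,W_2,W_3$ in two letters that are unconstrained in $B(2,n)$. Define elements of $H$ by
$$
x_{j+1}=W_1(x_j,y_j),\qquad y_{j+1}=W_2(x_j,y_j),\qquad z_{j+1}=W_3(x_j,y_j).
$$
Then $z_1,\dots,z_j,x_j,y_j$ are unconstrained for every $j$. Indeed, given values for $x_{j+1},y_{j+1},z_{j+1}$ in $K$, we can enlarge $K$ to find values for $x_j,y_j$ that produce them, and then use induction.

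Let $\psi\colon B(\infty,n)\to H$ send the $j$th free generator $a_j$ to $z_j$, and let $A$ be a normal subgroup of $B(\infty,n)$. Suppose that $\psi(f)$ is a product of conjugates in $B$ of $\psi(f_1),\dots,\psi(f_l)$, where $f_1,\dots,f_l\in A$. Only finitely many $a_j$ occur in $f,f_1,\dots,f_l$. Some homomorphism from $B$ to a group containing $B(\infty,n)/A$ sends the corresponding $z_j$ to $a_jA$. It kills every $\psi(f_i)$ and sends $\psi(f)$ to $fA$. So $f\in A$.

The case $A=1$ shows that $\psi$ is injective, and the general case shows that its image is a $Q$-subgroup of $B$. It is then also a $Q$-subgroup of $H$, so $H$ is SQ-universal in the class of groups of exponent $n$. \qed
\smallskip

We close with two remarks. No attempt was made to optimize the constants. The oddness of $n$ was used only once, to exclude reflections of an axis in Lemma 1. For even $n$ such reflections occur and Lemma 5(a) breaks down, so the argument does not answer the questions about exponents $2^k$ raised in \cite{I03}.

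\end{document}
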